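\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\POpt}{\mathcal{P}_{\mathtt{opt}}}
\newcommand{\cost}{\mathtt{Cost}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{On partitioning a text for compression\\ without sliding windows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of cutting a text $T[1,n]$ into blocks so as to minimize the sum of their compressed sizes. Ferragina, Nitto and Venturini \cite{FNV} proved that, when these sizes are estimated by zero-th or $k$-th order empirical entropy, a $(1+\eps)$-optimal partition can be found in $O(n\log_{1+\eps}n)$ time and $O(n)$ space. Their proof moves logarithmically many windows along $T$ at the same time, and needs a dedicated data structure to fit them all in linear space. We give a simpler proof of the same theorem. The algorithm is the textbook dynamic program with a stopping rule in its inner loop. It works on one block at a time and only extends that block to the right, so plain arrays of counters suffice. The approximation ratio and the number of steps each follow from one short chain of inequalities.
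\end{abstract}

\section{Introduction}\label{sec:intro}

When the statistics of a text change along its length, a compressor $\C$ may do better on separate pieces than on the whole. Each piece carries some overhead, however, so the cuts have to be chosen with care. This question arose in table compression \cite{BCCFM,BFG}, where the pieces are groups of columns. It appeared again in compression boosting \cite{GS,FGMS}, where they are substrings of a Burrows--Wheeler transform.

Formally, a partition $\Part$ writes $T[1,n]$ as a concatenation $T_1T_2\cdots T_m$ of any number of nonempty blocks. Its cost is $\cost(\Part)=\sum_t c(T_t)$, where $c(w)$ is the number of bits charged for compressing $w$ with $\C$. We denote by $\POpt$ a partition of least cost. Dynamic programming finds $\POpt$, but it inspects $\Theta(n^2)$ blocks \cite{BFG,GS}.

Ferragina, Nitto and Venturini \cite{FNV} took $c$ to be an entropy-based estimate of the output size of $\C$. Their main theorem gives a partition of cost at most $(1+\eps)\,\cost(\POpt)$ in $O(n\log_{1+\eps}n)$ time and $O(n)$ space. It holds for alphabets of polynomial size and for entropies of any order, adaptive or not.\footnote{These are Theorems 3 and 4 of \cite{FNV}. We use the numbering of the arXiv version throughout.} For each starting position and each power of $1+\eps$, they retain the longest block whose cost is within that power. To list these blocks they slide one window per power along the text. Separate frequency tables for the windows may take superlinear space. The most intricate part of their proof therefore recovers the frequencies from prefix counts and from linked lists of last occurrences, which all windows share and which must be repaired as their ends move. Ottaviano and Venturini \cite{OV} later obtained linear time for partitioned Elias--Fano indexes, where any block cost is available in constant time, by adding a second pruning step to the same scheme.

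Our proof of this theorem rests on two observations. (1) Costs are easy to compute if we fix the start of a block and let only its end advance. So we scan forward from each position in turn, finishing one scan before beginning the next. (2) Most scans can stop early. Let $D[i]$ be the cost found for the text that precedes position $i$. To handle blocks of cost about $y$ with error about $\eps y$, we need only one starting position each time $D$ crosses a multiple of $\eps y$. Moreover, $D$ grows by at most about $y$ along such a block, so only $O(1/\eps)$ of them end at any one position. Doubling $y$ repeatedly covers all costs.

There is thus only one frequency table of each kind, and no symbol is ever removed from the left of a block. The shared-window structure of \cite{FNV} is not needed, and linear space is immediate. The proof below is deterministic and uses no lemma of \cite{FNV}. It also covers their variant with a maximum block length. We do not treat their separate result on page-aligned partitions for BWT-based compressors (their Theorem 5).

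Several ingredients have precedents. The shortest-path formulation, the incremental update of the entropy and the use of integer names for $k$-grams are all in \cite{FNV}. Keeping one starting position for each band of values of a monotone dynamic program goes back to Guha, Koudas and Shim \cite{GKS}; see also Tatti \cite{Tatti}. Those papers prescribe the number of blocks, and their running times grow polynomially with it. Restarting a coder at every position, with lifetimes governed by powers of two, is the live-and-die coding of Willems and Krom \cite{WK}; see \cite{HS,GLL} for its counterparts in online learning. There the lifetime is determined by the index of the starting position. What we add is to measure both the starting point and the lifetime in bits, through the values $D[i]$ that the algorithm itself computes.

Section~\ref{sec:notation} defines the costs. Section~\ref{sec:solution} presents and analyzes the algorithm, and Section~\ref{sec:hk} implements it with counters and states the final theorem.

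\section{Notation}\label{sec:notation}

The symbols of $T$ are integers in $[1,\sigma]$, with $\sigma=\mathrm{poly}(n)$. Logarithms without a base are binary. As in \cite{FNV}, space is counted in words, and arithmetic on costs, including logarithms, takes constant time.

Fix an order $k\ge0$ and a string $w$. For a string $u$ of length $k$ and a symbol $a$, let $N_{ua}$ be the number of occurrences of $ua$ in $w$, and put $M_u=\sum_a N_{ua}$. Define
\[
E(w)=\sum_u\Big(\varphi(M_u)-\sum_a\varphi(N_{ua})\Big).
\]
With $\varphi(x)=x\log x$ and $\varphi(0)=0$, this is $|w|H_k(w)$, where $H_k$ is the $k$-th order \emph{empirical entropy}. With $\varphi(x)=\log(x!)$ it is $|w|H_k^a(w)$, where $H_k^a$ is the \emph{adaptive} empirical entropy. For $k=0$ the only context $u$ is the empty string. We treat all these cases together.

The estimates used in \cite{FNV} have the form
\begin{equation}\label{eq:cost}
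c(w)=\lambda\,E(w)+f(|w|,\sigma_w).
\end{equation}
Here $\lambda>0$ is a constant, $\sigma_w$ is the number of distinct symbols of $w$, and the overhead $f\ge0$ is computable in constant time and nondecreasing in each argument.\footnote{We use the last condition only to ensure that extending a block never lowers its cost, and our proof applies to every $f$ for which this is so. The same property is required in \cite{FNV}: in their Fact 1 for the right end of a block, and in the proof of their Lemma 1 for the left end.}

For both choices of $\varphi$, the difference $\Delta(x)=\varphi(x+1)-\varphi(x)$ is nondecreasing: in the first case by convexity, and in the second because $\Delta(x)=\log(x+1)$. Suppose that we add one symbol at either end of $w$. If $|w|<k$, then $E$ remains zero. Otherwise we create exactly one new occurrence of a $(k+1)$-gram $ua$, and $E$ changes by
\begin{equation}\label{eq:update}
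\Delta(M_u)-\Delta(N_{ua}),
\end{equation}
where the counts are those before the extension. This is nonnegative because $M_u\ge N_{ua}$. Hence extending a block never lowers its cost.

A single symbol has $E=0$, and so costs $\mu=f(1,1)$. We assume $\mu>0$, since otherwise the partition into single symbols is optimal. Finally, $B$ denotes the maximum block length allowed in a partition, with $2\le B\le n$. The unrestricted problem is the case $B=n$.

\section{The problem and a simpler solution}\label{sec:solution}

Write $c(i,j)=c(T[i,j-1])$. An optimal partition has no block of cost above $B\mu$, since splitting that block into single symbols would be cheaper. So let $\G(T)$ be the graph on the vertices $1,\dots,n+1$ that has an edge $(i,j)$, of cost $c(i,j)$, whenever $1\le j-i\le B$ and $c(i,j)\le B\mu$. Every path from $1$ to $n+1$ describes a partition of the same cost, and $\POpt$ is one of these paths. The graph is never stored. We need only the following consequence of Section~\ref{sec:notation}.

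\begin{fact}\label{fact:mono}
Every pair $(i,i+1)$ is an edge. If $(i,j)$ is an edge and $i\le p<q\le j$, then $(p,q)$ is an edge and $\mu\le c(p,q)\le c(i,j)\le B\mu$.
\end{fact}

\subsection{A stopping rule}\label{sub:rule}

The \emph{step} $s(i,j)$ of an edge is the largest of the numbers $\eps\mu,\,2\eps\mu,\,4\eps\mu,\dots$ that does not exceed $\eps\,c(i,j)$. Thus
\begin{equation}\label{eq:step}
s(i,j)\le\eps\,c(i,j)<2\,s(i,j).
\end{equation}
At most $1+\log B$ different steps occur, and each is an integer multiple of all the smaller ones. Here is the algorithm.

\begin{center}
\fbox{\begin{tabular}{rl}
1 & $D[1]\gets0$, and $D[j]\gets\infty$ for $j=2,\dots,n+1$\\
2 & \textbf{for} $i=1,\dots,n$\\
3 & \quad \textbf{for} $j=i+1,i+2,\dots$, as long as $(i,j)$ is an edge\\
4 & \qquad $D[j]\gets\min\{D[j],\;D[i]+c(i,j)\}$\\
5 & \qquad \textbf{if} $\lfloor D[i]/s(i,j)\rfloor=\lfloor D[i+1]/s(i,j)\rfloor$, leave the inner loop
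\end{tabular}}
\end{center}

Without line 5 this is the exact dynamic program. We call the inner loop the \emph{scan from $i$}, and say that line 4 \emph{relaxes} the edge $(i,j)$.

Each scan begins by relaxing $(i,i+1)$. The entry $D[i]$ is finite and final before this happens, and $D[i+1]$ is final immediately afterwards. Line 5 therefore reads only final values, and from now on $D$ denotes the final array. For $j>1$, the value $D[j]$ is the minimum of $D[i]+c(i,j)$ over the relaxed edges entering $j$. By recording a minimizing $i$ for each $j$ and tracing back, we obtain a partition of cost $D[n+1]$.

Let $I_i$ be the half-open interval $(D[i],D[i+1]]$. Line 5 lets the scan go on exactly when
\begin{center}
$I_i$ contains an integer multiple of $s(i,j)$.
\end{center}
In that case we say that the relaxed edge $(i,j)$ \emph{passes}.

\begin{lemma}\label{lem:mono}
$D[1]\le D[2]\le\dots\le D[n+1]$. Consequently, for $i<j$, the intervals $I_i,\dots,I_{j-1}$ are disjoint and their union is $(D[i],D[j]]$.
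\end{lemma}
\begin{proof}
Write $D[j+1]=D[i]+c(i,j+1)$ for a relaxed edge $(i,j+1)$. If $i=j$, then $D[j]\le D[j+1]$. If $i<j$, the same scan has also relaxed $(i,j)$, so $D[j]\le D[i]+c(i,j)\le D[j+1]$ by Fact~\ref{fact:mono}.
\end{proof}

We can now show that every edge, whether relaxed or not, nearly bounds the growth of $D$ between its ends.

\begin{theorem}\label{th:approx}
Every edge $(i,j)$ satisfies $D[j]-D[i]\le(1+\eps)\,c(i,j)$. Hence $D[n+1]\le(1+\eps)\,\cost(\POpt)$.
\end{theorem}
\begin{proof}
Let $x$ be the least multiple of $s(i,j)$ greater than $D[i]$. By \eqref{eq:step}, $x\le D[i]+\eps\,c(i,j)$, which settles the case $D[j]<x$. Otherwise Lemma~\ref{lem:mono} gives $x\in I_p$ for some $p$ with $i\le p<j$. For every $q$ with $p<q\le j$, Fact~\ref{fact:mono} shows that $(p,q)$ is an edge with $s(p,q)\le s(i,j)$, so $x$ is also a multiple of $s(p,q)$. The scan from $p$ therefore does not stop before relaxing $(p,j)$, and
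\[
D[j]\le D[p]+c(p,j)<x+c(i,j)\le D[i]+(1+\eps)\,c(i,j).
\]
For the second claim, sum the first over the edges of $\POpt$. The left-hand sides telescope to $D[n+1]$.
\end{proof}

\subsection{The total length of the scans}\label{sub:length}

A single scan may be long, but few scans can get past any given vertex.

\begin{theorem}\label{th:count}
The algorithm examines at most $n+n\lceil2/\eps\rceil(1+\log B)$ pairs $(i,j)$.
\end{theorem}
\begin{proof}
Every pair examined by a scan, except its last, is an edge that passes. So it is enough to show that, for a fixed vertex $j>1$ and a fixed step $s$, at most $\lceil2/\eps\rceil$ edges $(i,j)$ of step $s$ pass.

For each such edge choose a multiple $x$ of $s$ in $I_i$. Different edges get different multiples, because the intervals are disjoint. Using Lemma~\ref{lem:mono}, then the fact that $(i,j)$ was relaxed, and then \eqref{eq:step}, we get
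\[
x\le D[i+1]\le D[j]\le D[i]+c(i,j)<x+2s/\eps.
\]
Thus $x$ lies in $(D[j]-2s/\eps,\,D[j]]$, which contains at most $\lceil2/\eps\rceil$ multiples of $s$.
\end{proof}

\section{On zero-th and $k$-th order compressors}\label{sec:hk}

It remains to supply the scan from $i$ with the costs $c(i,i+1),c(i,i+2),\dots$ in this order, in constant time each.

We first give the symbols, the $k$-grams and the $(k+1)$-grams of $T$ integer names in $[1,n]$, so that they can index arrays. This is the standard doubling method of \cite{KMR}. Radix sort names the symbols in $O(n)$ time, since $\sigma=\mathrm{poly}(n)$, and the empty string gets the name $1$. For $q<r\le2q$, an $r$-gram is determined by the names of its prefix and its suffix of length $q$, so one radix sort of these pairs names all $r$-grams. If $k<B$, then $O(\log B)$ rounds reach the lengths $k$ and $k+1$. If $k\ge B$, then $E$ vanishes on every allowed block and only the symbols need names. Discarding the intermediate arrays, we spend $O(n\log B)$ time and $O(n)$ space.

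For the current block $w$ we keep the numbers $E(w)$ and $\sigma_w$, together with three arrays of $n$ counters. They hold the symbol frequencies, the values $M_u$ and the values $N_{ua}$. Everything is zero when a scan begins. To obtain $c(i,j)$, where $j\le\min\{i+B,\,n+1\}$, we append $a=T[j-1]$ to the block as follows.
\begin{enumerate}
\item Increment the frequency of $a$. If it was zero, increment $\sigma_w$.
\item If $j-i>k$, let $ua=T[j-k-1,j-1]$. Add \eqref{eq:update} to $E$, and then increment $M_u$ and $N_{ua}$.
\item Evaluate \eqref{eq:cost}.
\end{enumerate}
This takes constant time. When the scan ends, we read its block once more and reset the counters it touched.

\begin{lemma}\label{lem:scan}
After $O(n\log B)$ preprocessing time, and within $O(n)$ space, the costs needed by the algorithm can be computed in constant amortized time per examined pair.
\end{lemma}

The step equals $\eps\mu$ at the beginning of a scan and never decreases during it, so it is maintained with at most $\log B$ doublings per scan. The integers in line 5 are at most $n/\eps$, because $D[n+1]\le n\mu$. By Theorem~\ref{th:count} and Lemma~\ref{lem:scan}, the total time is therefore $O(n(1+1/\eps)\log B)$. The storage consists of a constant number of arrays of length $O(n)$. Together with Theorem~\ref{th:approx}, this proves the main theorem of \cite{FNV}.

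\begin{theorem}\label{th:main}
Let $T[1,n]$ be a text over an alphabet of size $\mathrm{poly}(n)$, let $k\ge0$ be arbitrary, and let $\eps>0$ be a constant. Charge each block according to the $k$-th order estimate \eqref{eq:cost}, adaptive or not. Then a partition of cost at most $(1+\eps)\,\cost(\POpt)$ can be computed in $O(n\log_{1+\eps}n)$ time and $O(n)$ space. If blocks are limited to $B$ symbols, the time is $O(n\log_{1+\eps}B)$.
\end{theorem}

The hidden constants are independent of $k$, and also of $\eps$ in the range $0<\eps\le1$. The last bound is within the $O(n\log_{1+\eps}(B\log\sigma))$ stated in \cite{FNV} for bounded blocks.

\section{Conclusion}\label{sec:conclusion}

One stopping rule turns the quadratic dynamic program for text partitioning into an approximation scheme with the time and space bounds of \cite{FNV}. Its analysis uses only Fact~\ref{fact:mono}. It therefore applies to any other cost that satisfies this fact and can be updated efficiently when a symbol is appended, even if deleting a symbol from the front of a block is expensive. We have not compared the two algorithms experimentally, and our argument does not address the question, raised in \cite{FNV}, of finding an exactly optimal partition in subquadratic time.

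\end{document}
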